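\documentclass{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}

\title[Walk-regular planar graphs]{Short cycles, isoperimetry and walk-regular planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a simpler proof of the classification of walk-regular planar graphs due to Kong, Wyman and Xi, and we remove its hypothesis of 3-connectedness. Using the second eigenspace, we show that a short cycle in a walk-regular plane graph has few vertices on one side. Alexandrov's isoperimetric inequality then shows that it has none. This replaces the case-by-case study of separating cycles in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph with adjacency matrix $A$. Graphs are taken to be finite, simple and connected. Following Godsil and McKay \cite{GM80}, we call $G$ \emph{walk-regular} if, for each $k$, the number $(A^k)_{v,v}$ of closed walks of length $k$ at $v$ does not depend on $v$. Equivalently, all vertices are cospectral \cite{GS24}, that is, each spectral projection of $A$ has constant diagonal. The case $k=2$ shows that such a graph is regular.

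Vertex-transitive graphs are walk-regular. Asking for a converse is a discrete form of the echolocation problem of Wyman and Xi \cite{WX23}. Wang, Wyman and Xi \cite{WWX25} proved that a closed surface whose points are all cospectral is homogeneous. For graphs, Kong, Wyman and Xi \cite{KWX24} found a counterexample on the torus, and showed that there is none among 3-connected planar graphs. Their result extends the classification of vertex-transitive planar graphs by Mani \cite{Man71} and Fleischner and Imrich \cite{FI79}. We prove it in the following form.

\begin{theorem}\label{main}
Every walk-regular planar graph is $K_1$, $K_2$, a cycle, or the graph of
\begin{itemize}
    \item one of the five Platonic solids,
    \item one of the thirteen Archimedean solids,
    \item a prism, or an antiprism.
\end{itemize}
In particular, it is vertex-transitive.
\end{theorem}

For 3-connected graphs this is \cite[Theorem 1.5]{KWX24}. The final assertion is stated there for all planar graphs, but the argument assumes 3-connectedness throughout. We do not need that assumption.

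Closed walks count cycles, while Euler's formula counts faces, and the main difficulty is to pass from one to the other. In \cite{KWX24}, separating cycles are excluded one degree and one length at a time, by examining the ways in which edges can leave them. We use the following estimate, which does not involve planarity.

\begin{proposition}\label{prop: separator}
A walk-regular graph of degree $d\geq 3$ has no cut vertex. If the vertices outside a $k$-cycle are divided into two nonempty sets with no edge between them, then one of these sets has fewer than
\[
    \frac{(d-2)\,k}{4\sin^2(\pi/k)}
\]
vertices.
\end{proposition}

On the other hand, a disc made of regular polygons can have a short boundary around an interior vertex only if it carries much curvature, and this takes many vertices. One comparison of these two bounds (Lemma \ref{lem: empty}) serves for all degrees. A second observation, \eqref{eq: essential}, removes the need to enumerate closed walks of lengths 8 and 10. A division into cases remains, but each case is a short argument about the faces near a vertex.

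From \cite{KWX24} we keep the plan of proving that the modified Schl\"afli symbol is constant, the counting of short cycles, and the lengths of the walks that rule out two exceptional solids. The use of second eigenvectors on one side of a separator is close to the separator-shadow theorem of G\"oring, Helmberg and Wappler \cite{GHW08}. The absence of cut vertices is known for the larger class of resistance-regular graphs; see \cite{KH26}. We quote two results: Alexandrov's inequality, and the classical list of spherical maps with a constant symbol. The latter enters only at the reconstruction step, which \cite{KWX24} treats as routine.

\subsection*{Organization of the paper}
Section \ref{sec: separator} contains the proof of Proposition \ref{prop: separator}, and Section \ref{sec: planar} that of Theorem \ref{main}.

\section{Short cycles cut off few vertices}\label{sec: separator}

\begin{proof}[Proof of Proposition \ref{prop: separator}]
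Let $\lambda$ be the second largest eigenvalue of $A$, and put $\varepsilon=d-\lambda>0$. The projection onto the $\lambda$-eigenspace has constant diagonal. After a common rescaling, its columns are therefore unit vectors $u_v$ with $\sum_{w\sim v}u_w=\lambda u_v$. It follows that
\begin{equation}\label{eq: energy}
    \sum_{w\sim v}|u_v-u_w|^2=2\varepsilon \qquad\text{for every vertex } v.
\end{equation}

Suppose the vertices outside a set $K$ are divided into nonempty sets $S$ and $T$ with no edge between them. The matrix $\lambda I-A$ has only one negative eigenvalue, and its $S\times T$ block vanishes. So at least one of its principal submatrices on $S$ and on $T$ is positive semidefinite, say the submatrix $M$ on $S$. Let $s=|S|$, and let $v_1x_1,\ldots,v_jx_j$ be the edges from $S$ to $K$. For $v\in S$, the vector $(Mu)_v$ is the sum of $u_x$ over the neighbors $x\in K$ of $v$. Hence
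\[
    \langle \mathbf 1,M\mathbf 1\rangle=j-\varepsilon s,\qquad
    \langle \mathbf 1,Mu\rangle=\sum_i u_{x_i},\qquad
    \langle u,Mu\rangle=\sum_i u_{v_i}\cdot u_{x_i}\leq j.
\]
Applying the Cauchy--Schwarz inequality for $M$ to each coordinate of $u$ and summing, we get $|\sum_i u_{x_i}|^2\leq (j-\varepsilon s)j$. That is,
\begin{equation}\label{eq: variance}
    \varepsilon s\leq j-\frac1j\Big|\sum_i u_{x_i}\Big|^2=\min_c\sum_i|u_{x_i}-c|^2 .
\end{equation}
If $K$ is a single vertex, the right side is zero, which is absurd.

Now let $K$ be the vertex set of a $k$-cycle $C$, and let $c$ be the mean of the $u_x$, $x\in K$. By \eqref{eq: variance} these unit vectors are not all equal, so none of them equals $c$. Each vertex of $C$ has at most $d-2$ neighbors in $S$, and one that has a neighbor in $T$ has fewer. Since the least positive Laplace eigenvalue of $C$ is $4\sin^2(\pi/k)$, we obtain
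\[
    \varepsilon s<(d-2)\sum_{x\in K}|u_x-c|^2\leq\frac{d-2}{4\sin^2(\pi/k)}\sum_{xy\in E(C)}|u_x-u_y|^2 .
\]
The last sum is at most $k\varepsilon$ by \eqref{eq: energy}.
\end{proof}

\section{Walk-regular planar graphs}\label{sec: planar}

\subsection{Auxiliary lemmas}

Theorem \ref{main} is clear for degree at most 2. From now on, $G$ is a walk-regular graph of degree $d\geq3$ on $n$ vertices, drawn on the sphere. It has no cut vertex, so every face is bounded by a cycle and the $d$ faces at a vertex are distinct. The words triangle, square, pentagon and $m$-gon refer to faces. The \emph{modified Schl\"afli symbol} $r(v)=(r_1,\ldots,r_d)$ lists the lengths of the faces around $v$, up to rotation and reversal. Euler's formula says that the numbers
\[
    \kappa(v)=1-\frac d2+\sum_{i=1}^d\frac1{r_i}
\]
add up to 2. Therefore
\begin{equation}\label{eq: Euler}
    \kappa(v)>0\quad\text{for some vertex } v,
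\end{equation}
and in particular $d\leq5$. As in \cite{KWX24}, our goal is the following.

\begin{lemma}\label{lem: symbol}
The symbol $r(v)$ does not depend on $v$, and it is the symbol of one of the solids in Theorem \ref{main}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}, assuming Lemma \ref{lem: symbol}]
Project that solid from its center onto its circumsphere, and give each face of $G$ the shape of the resulting regular spherical polygon with the same number of sides. The angles at every vertex add up to $2\pi$, so we obtain a round sphere. Its faces are convex and each lies in an open hemisphere. Thus two faces that meet do so in a vertex or an edge. A spherical map with this property and a constant symbol is the boundary of a Platonic or Archimedean solid, a prism, an antiprism, or the pseudorhombicuboctahedron \cite[Theorem 1.1]{DM22}.

To exclude the last, compare it with the rhombicuboctahedron. Both graphs have 24 vertices in four layers: the two octagons of a prism, and a 4-cycle, or \emph{cap}, beyond each. The four vertices of a cap are joined to the ends of four alternate edges of its octagon. The two caps use corresponding edges in the rhombicuboctahedron and complementary edges in the other graph. So the closed walks that miss a cap are equally numerous in the two graphs. A closed walk of length 7 that meets both caps has exactly one step within a layer, and we may rotate it to begin with this step. If the step is in a given octagon, there are 32 such walks in either graph. If it is in a given cap, there are none in the rhombicuboctahedron and 8 in the other graph. Hence the traces of $A^7$ differ by $7\cdot2\cdot8=112$, which is not a multiple of 24. As the rhombicuboctahedron is walk-regular, the other graph is not.
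\end{proof}

Let $\cC_k(v)$ be the number of $k$-cycles through $v$. We write $\cC_k$ when it is constant.

\begin{lemma}\label{lem: cycles}
$\cC_k(v)$ is constant for $k\leq5$, and also for $k=6$ if $\cC_3=0$.
\end{lemma}

\begin{proof}
The matrices $A_k$ that count non-backtracking walks satisfy $A_1=A$, $A_2=A^2-dI$ and $A_{k+1}=AA_k-(d-1)A_{k-1}$, so they have constant diagonals. In the stated range, a non-backtracking walk from $v$ to $v$ either runs round a $k$-cycle, or follows an edge $vw$, runs round a $(k-2)$-cycle not using this edge, and returns. Starting from $\cC_1=\cC_2=0$, we find inductively that $(A_k)_{v,v}=2\cC_k(v)+2(d-2)\cC_{k-2}$.
\end{proof}

Call a cycle \emph{empty} if one of the two open discs that it bounds contains no vertex. The next lemma is the heart of the proof.

\begin{lemma}\label{lem: empty}
Every 3-cycle bounds a face. Moreover, suppose that at every vertex the face lengths, in increasing order, are termwise at least those of a row $(a_1,\ldots,a_d)$ of Table \ref{table}. Then every cycle of length at most $k=a_d$ is empty.
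\end{lemma}

\begin{table}[ht]
\begin{tabular}{l|c|c|c|c|c}
    $(a_1,\ldots,a_d)$ & $\kappa$ & $\alpha\geq$ & $s_0$ & $4\pi(1-\kappa s_0)\alpha>$ & $k^2$\\ \hline
    $(4,4,4)$     & $1/4$  & 3     & 1  & 28  & 16\\
    $(5,5,5)$     & $1/10$ & 5.16  & 3  & 45  & 25\\
    $(4,6,6)$     & $1/12$ & 6.19  & 5  & 45  & 36\\
    $(4,6,8)$     & $1/24$ & 8.42  & 7  & 74  & 64\\
    $(4,6,10)$    & $1/60$ & 11.29 & 9  & 120 & 100\\
    $(3,3,4,4)$   & $1/6$  & 2.86  & 3  & 17  & 16\\
    $(3,3,5,5)$   & $1/15$ & 4.30  & 7  & 28  & 25\\
    $(3,4,4,5)$   & $1/30$ & 4.15  & 7  & 39  & 25\\
    $(3,3,3,3,4)$ & $1/12$ & 2.73  & 5  & 20  & 16\\
    $(3,3,3,3,5)$ & $1/30$ & 3.45  & 10 & 28  & 25
\end{tabular}
\medskip
\caption{Here $\kappa=1-\frac d2+\sum_i\frac1{a_i}$ and $\alpha=\sum_i\frac{a_i}4\cot\frac\pi{a_i}$.}\label{table}
\end{table}

\begin{proof}
By Proposition \ref{prop: separator}, a nonempty cycle of length at most $k$ bounds a disc $D$ with $s$ interior vertices, where
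\begin{equation}\label{eq: few}
    1\leq s<\frac{(d-2)k}{4\sin^2(\pi/k)}.
\end{equation}
For $k=3$ this reads $s<d-2$. An interior vertex then has at most $s+2<d$ neighbors, which proves the first claim.

For the second, make each face in $D$ a regular Euclidean polygon of side 1. The angle defect at an interior vertex $v$ is $2\pi\kappa(v)\leq2\pi\kappa$. Alexandrov's inequality (\cite{Ale45}; see \cite[\S2.2]{BZ88} or \cite[\S1.3]{Izm15}) states that a disc glued from Euclidean polygons satisfies $L^2\geq2(2\pi-\omega^+)|D|$, where $L$ is its perimeter, $|D|$ its area, and $\omega^+$ the sum of the positive angle defects at its interior vertices. Hence
\begin{equation}\label{eq: Alexandrov}
    k^2\geq4\pi(1-\kappa s)\,|D|.
\end{equation}

We claim that $s\leq s_0$. For $k\leq6$ this is \eqref{eq: few}. For $k=8$ and $k=10$, \eqref{eq: few} gives $s\leq13$ and $s\leq26$. In these two rows $|D|\geq s$, because sharing the area of each face equally among its vertices gives each interior vertex at least $\sum_i\frac14\cot\frac\pi{a_i}>1$. The concave function $4\pi(1-\kappa s)s$ exceeds $k^2$ at both ends of the interval $[8,13]$, respectively $[10,26]$. So \eqref{eq: Alexandrov} forces $s\leq k-1=s_0$.

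Finally, $D$ contains all the faces at an interior vertex, so $|D|\geq\alpha$. The last two columns of the table now contradict \eqref{eq: Alexandrov}.
\end{proof}

The empty side of a $k$-cycle is cut by chords into faces $f$ with $\sum(|f|-2)=k-2$. Thus an empty 4-cycle bounds a square or a \emph{diamond} (two triangles sharing an edge). An empty 5-cycle bounds a pentagon, a \emph{house} (a square and a triangle sharing an edge), or a \emph{fan} (three consecutive triangles at a vertex, its center). If $d\geq4$, each such configuration is bounded by a cycle, since 3-cycles bound faces. These cycles are distinct, since $n\geq6$.

When every vertex lies on exactly one face that is longer than its other faces, we call that face its \emph{hole}. We record two elementary facts.

\begin{lemma}\label{lem: elementary}
\begin{enumerate}
    \item If $d=3$ and each vertex of a face $F$ lies on exactly one $m$-gon other than $F$, then $F$ has even length.
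    \item If every symbol has the form $(4,4,m)$ with $m\geq5$, or every symbol has the form $(3,3,3,m)$ with $m\geq4$, then $m$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the $m$-gons alternate with other faces around $F$. In (2), take a hole $v_1\cdots v_m$. Let $w_i$ be the third neighbor of $v_i$ if $d=3$, and the apex of the triangle on $v_iv_{i+1}$ if $d=4$. All the squares or triangles at $w_i$ lie between the edges $w_{i-1}w_i$ and $w_iw_{i+1}$. So the closed walk $w_1\cdots w_m$ runs round a hole, whose length must divide $m$. Hence the lengths of the holes of adjacent vertices divide each other.
\end{proof}

We now prove Lemma \ref{lem: symbol}. By Lemmas \ref{lem: cycles} and \ref{lem: empty}, each vertex lies on exactly $\cC_3$ triangles. A reference to a row of Table \ref{table} means that we apply Lemma \ref{lem: empty} with that row.

\subsection{The cubic cases}

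Suppose a group $\Gamma$ acts on the vertices, and that three of its elements, forming a set closed under inversion, send every vertex to its three neighbors. Walks from a given vertex then correspond to words in these elements. Call a closed walk \emph{essential} if its word is not 1 in $\Gamma$. A word equal to 1 gives a closed walk at every vertex. So, by walk-regularity,
\begin{equation}\label{eq: essential}
    \text{all vertices start equally many essential closed walks of each length.}
\end{equation}

\subsection*{Case (1)} ($\cC_3\geq2$) Lemma \ref{lem: elementary}(1), applied to a triangle, excludes $\cC_3=2$. So $r\equiv(3,3,3)$.

\subsection*{Case (2)} ($\cC_3=1$) Contracting the triangles gives a loopless cubic plane multigraph $H$, of girth $\gamma$ say. By \eqref{eq: Euler}, $2\leq\gamma\leq5$. Let $\Gamma=\langle\rho,\sigma\mid\rho^3,\sigma^2\rangle$, where $\rho$ rotates each triangle and $\sigma$ swaps the ends of each remaining edge. The word of a shortest essential closed walk alternates cyclically between $\sigma$ and $\rho^{\pm1}$, and every nonempty word of this form is nontrivial. These walks are therefore the lifts of the $\gamma$-cycles of $H$, and have length $2\gamma$. By \eqref{eq: essential}, all edges of $H$ lie on the same positive number of $\gamma$-cycles. Since $H$ is cubic, any two edges at a vertex lie on half that number, hence on at least one.

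In particular, $H$ has no bridge. Suppose that two edges $xy$ and $x'y'$ form a cut, with $x$ and $x'$ on the same side. A $\gamma$-cycle through $xy$ consists of these two edges, a shortest path from $x$ to $x'$ within one side, and a shortest path from $y$ to $y'$ within the other. Let $p$ and $q$ be the lengths of these paths. Both of the other edges at $x$ continue $xy$ to a $\gamma$-cycle, so $x\neq x'$ and there are two different paths of the first kind. Hence $2p\geq\gamma$, and likewise $2q\geq\gamma$. This contradicts $\gamma=p+q+2$.

At most five edges leave a $\gamma$-cycle, so one of its sides receives at most two and therefore contains no vertex. The cycle has no chord unless $H$ consists of three parallel edges, and in either event it bounds a face. As any two edges at a vertex lie on such a cycle, all faces of $H$ have length $\gamma$. Thus $r\equiv(3,2\gamma,2\gamma)$.

\subsection*{Case (3)} ($\cC_3=0$, $\cC_4>0$) By row $(4,4,4)$, each vertex lies on $\cC_4$ squares. If $\cC_4\geq2$, then $r\equiv(4,4,m)$, by Lemma \ref{lem: elementary}(2) when $\cC_4=2$.

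Let $\cC_4=1$. The other faces have even length by Lemma \ref{lem: elementary}(1), and one of them is a hexagon by \eqref{eq: Euler}. No two squares meet, so by row $(4,6,6)$ each vertex lies on $\cC_6$ hexagons. If $\cC_6=2$, then $r\equiv(4,6,6)$.

Otherwise each vertex lies on a square, a hexagon and a hole. By \eqref{eq: Euler}, the least length $\ell$ of a hole is 8 or 10. Let $\sigma_1,\sigma_2,\sigma_3$ swap the ends of the square--hole, square--hexagon and hexagon--hole edges, respectively. This defines an action of the Coxeter group
\[
    \Gamma=\langle\sigma_1,\sigma_2,\sigma_3\mid\sigma_1^2,\ \sigma_2^2,\ \sigma_3^2,\ (\sigma_1\sigma_2)^2,\ (\sigma_2\sigma_3)^3\rangle,
\]
in which $\sigma_1\sigma_3$ has infinite order. So the essential faces are exactly the holes. A shortest essential closed walk is a cycle of length at most $\ell$, and it is empty by row $(4,6,\ell)$. Its word is a product of conjugates of the words of the faces on its empty side, so one of these faces is a hole. Comparing lengths, we see that the cycle bounds this hole, which has length $\ell$. By \eqref{eq: essential}, every vertex lies on a hole of length $\ell$, and $r\equiv(4,6,\ell)$.

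\subsection*{Case (4)} ($\cC_3=\cC_4=0$) By row $(5,5,5)$, each vertex lies on $\cC_5$ pentagons. Here $\cC_5\neq0$ by \eqref{eq: Euler}, and $\cC_5\neq2$ by Lemma \ref{lem: elementary}(1). If $\cC_5=3$, then $r\equiv(5,5,5)$. If $\cC_5=1$, then by row $(4,6,6)$ each vertex lies on $\cC_6$ hexagons. The same two facts exclude $\cC_6=0$ and $\cC_6=1$, so $r\equiv(5,6,6)$.

\subsection{The 4-regular cases}

Here $\cC_3\geq1$ by \eqref{eq: Euler}.

\subsection*{Case (5)} ($\cC_3\geq3$) We have $r\equiv(3,3,3,m)$, by Lemma \ref{lem: elementary}(2) when $\cC_3=3$.

\subsection*{Case (6)} ($\cC_3=2$) By row $(3,3,4,4)$, every 4-cycle bounds a square or a diamond. By \eqref{eq: Euler}, there is a square or a pentagon.

First suppose there is no diamond. Put $m=4$ if there is a square, and $m=5$ otherwise. Each vertex lies on $\cC_m>0$ faces of length $m$; for $m=5$ this uses row $(3,3,5,5)$. Each vertex of a triangle lies on exactly two of the three faces bordering it, so all three are $m$-gons. Thus $r\equiv(3,m,3,m)$.

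It remains to exclude diamonds. In a diamond, call the ends of the shared edge \emph{hinges} and the other two vertices \emph{tips}. Since $\cC_3=2$, no triangle lies in two diamonds and no tip is a hinge. The fourth edge $xw$ at a hinge $x$ lies on no triangle, so $w$ is a hinge of another diamond. The diamonds are therefore strung along disjoint cycles of hinges. Fix such a cycle $N$ and such an edge $xw$ on it. Each diamond on $N$ has one tip on each side of $N$. Exactly $\cC_4-1$ of the two faces along $xw$ are squares, and such a square has the form $xwt't$, with tips $t$ and $t'$. The edge $tt'$ then borders a triangle $tt'y$.

\subsubsection*{Sub-case: $\cC_4=3$} Each tip along $N$ lies on two such squares and in only one diamond. Its second triangle is formed with the preceding and following tips on its side of $N$. So $N$ carries exactly three diamonds, and $G$ is the resulting graph on 12 vertices, the triangular orthobicupola. Its 5-cycles bound its 18 houses. Seven of them pass through each tip and eight through each hinge, contrary to Lemma \ref{lem: cycles}.

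\subsubsection*{Sub-case: $\cC_4=2$} The only 4-cycles through $t$ or $t'$ are their diamonds and the square $xwt't$. So the triangle $tt'y$ is in no diamond, and the faces across $ty$ and $t'y$ have length at least 5. This leaves at most one 4-cycle through $y$, a contradiction.

\subsubsection*{Sub-case: $\cC_4=1$} Now the 4-cycles are pairwise disjoint. A square contains no hinge, so it borders four triangles and lies in four houses. Hence $\cC_5>0$, and $\cC_5\geq4$ if there is a square.

Let $Z$ be a 5-cycle through $x$, and let $P$ be the maximal arc of $Z$ that contains $x$ and stays in its diamond $\Delta$. The ends of $P$ are distinct. They are not the two tips, for then the rest of $Z$ would cross $N$ in at most three steps, although the neighbors of a tip outside $\Delta$ are not hinges. So the ends are adjacent, and the edge between them closes the rest of $Z$ to a cycle that leaves $\Delta$. This cycle cannot have length 3 or 4. Hence $P$ is a single edge, and $Z$ uses $xw$.

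The same holds at $w$. So $Z=pxwp'z$, where $p$ and $p'$ lie in the diamonds of $x$ and $w$, and $z$ lies in neither. The vertices $p$ and $p'$ are not adjacent, whereas a vertex of a diamond has either one neighbor outside it or two adjacent ones. So $z$ lies in no diamond. It therefore lies on a square, and $\cC_5\geq4$. Also $p$ and $p'$, being adjacent to $z$, are tips on the same side of $N$. This leaves two choices for $(p,p')$, each with at most one $z$. Thus $\cC_5\leq2$, a contradiction.

\subsection*{Case (7)} ($\cC_3=1$) By row $(3,3,4,4)$, each vertex lies on $\cC_4$ squares, and $\cC_4\geq2$ by \eqref{eq: Euler}. If $\cC_4=3$, then $r\equiv(3,4,4,4)$.

Let $\cC_4=2$. Each vertex has a hole, and some hole is a pentagon by \eqref{eq: Euler}. Let $h(v)$ be the number of houses containing $v$. By row $(3,4,4,5)$, $\cC_5$ equals $h(v)+1$ if the hole of $v$ is a pentagon, and $h(v)$ otherwise. In particular, $h$ is constant on each hole. If $Q$ and $Q'$ are the squares at $v$, then
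\[
    h(v)=\tau(Q)+\tau(Q')+\delta(v).
\]
Here $\tau$ counts the triangles bordering a square, and $\delta(v)$ is 1 or 0 according as the edge opposite $v$ in its triangle borders a square or a hole.

Call $v$ \emph{straight} if $r(v)=(3,4,m,4)$, and \emph{twisted} if $r(v)=(3,4,4,m)$. An edge of a hole with two straight ends borders a square with $\tau=2$. So $h=4+\delta$ on a hole with no twisted vertex. If all vertices are straight, then $h\equiv5$, all holes are pentagons, and $r\equiv(3,4,5,4)$.

Suppose that $x$ is twisted. Let its faces, in order, be the triangle $xx'p$, the squares $Q'=xpp'y$ and $Q$, and the hole, which contains $x'$. Let $xz$ be the edge between $Q$ and the hole. Then $x'$ is twisted too, so $\delta(x)=1$, the vertex $p$ is straight, and $pp'$ lies on the hole of $p$. The edge $p'y$ cannot border a second hole at $p'$ or a third square at $y$, so it borders a triangle. Thus $\tau(Q')=2$, the vertex $y$ is twisted, and $\delta(p')=0$. Also $Q$ borders the holes of $x$ and $y$, and its edge opposite $xy$ borders a triangle exactly when $z$ is straight. Since every vertex with $\delta=0$ arises as such a $p$, for two choices of $x$, we have shown:
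\begin{itemize}
    \item[(i)] if $z$ is straight, then $\tau(Q)=1$ and $h(x)=4$, and otherwise $h(x)=3$;
    \item[(ii)] if $\delta$ vanishes at a vertex, it vanishes at both its neighbors on its hole.
\end{itemize}

Some pentagon $x_1\cdots x_5$ contains a twisted vertex. Indeed, if the hole of $x$ is not a pentagon, then $\cC_5\leq4$ by (i), and so $h\leq3$ on every pentagon. The twisted vertices of a hole are the ends of its edges that border triangles, and these edges are disjoint. If there are two of them, say $x_1x_2$ and $x_3x_4$, then (i) gives $h(x_1)=4$ and $h(x_2)=3$. If $x_1x_2$ is the only one, then (i) and (ii) give
\[
    h(x_3)=3+\delta(x_3)<4+\delta(x_4)=h(x_4).
\]
In both cases $h$ is not constant on the pentagon, a contradiction.

\subsection{The 5-regular cases}

Here $\cC_3\geq4$ by \eqref{eq: Euler}. If $\cC_3=5$, then $r\equiv(3,3,3,3,3)$.

\subsection*{Case (8)} ($\cC_3=4$) Each vertex has a hole, and some hole is a square or a pentagon by \eqref{eq: Euler}. Let $w_1,\ldots,w_5$ be the neighbors of $v$ in order, with $w_1$ and $w_5$ on its hole. The two hole edges at any vertex are separated by four triangles. So neither $w_1w_2$ nor $w_4w_5$ lies on a hole, and at most one of $w_2w_3$ and $w_3w_4$ does. There are $n$ hole edges, each opposite one vertex in a triangle, so exactly one does. Thus $v$ is a tip of three diamonds and a hinge of three. By row $(3,3,3,3,4)$, each vertex lies on $\cC_4-6$ squares. If there is a square, then $r\equiv(3,3,3,3,4)$.

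Otherwise there are no houses. The vertex $v$ lies in both fans centered at each of $v,w_2,w_3,w_4$, and in one fan centered at each of $w_1,w_5$. By row $(3,3,3,3,5)$, each vertex lies on $\cC_5-10$ pentagons. Hence $r\equiv(3,3,3,3,5)$.

Every symbol found in Sections 3.2--3.4 belongs to a solid in Theorem \ref{main}. This proves Lemma \ref{lem: symbol}, and with it the theorem. \qed

\end{document}
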